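\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title{Closest Points for Segments via Closest Points for Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points and $S$ a set of $n$ segments in the plane. Wang [STACS 2024] showed that a closest point of $P$ can be found for every segment of $S$ in $O(n^{4/3})$ deterministic time. We give a simpler proof. An observation about the empty disks around the endpoints of a segment reduces the problem, with only a constant-factor loss, to a problem about points and lines. We solve the latter by cuttings and memoization, without building an algebraic decision tree in advance. The proof also yields Wang's bound for unequal numbers of points and segments.
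\end{abstract}

\section{Introduction}

In the \emph{segment-closest-point} problem, the input consists of a set $P$ of $n$ points and a set $S$ of $n$ segments in the plane, and each segment must be assigned a point of $P$ nearest to it. The problem contains Hopcroft's point--line incidence problem, for which partitioning algorithms need $\Omega(n^{4/3})$ time~\cite{Erickson}. Bespamyatnikh~\cite{Besp} solved it in $n^{4/3}2^{O(\log^*n)}$ time. Wang~\cite{Wang} reached $O(n^{4/3})$ deterministic time with the $\Gamma$-algorithm framework that Chan and Zheng~\cite{CZ} had introduced for Hopcroft's problem.

Most of Wang's proof deals with the endpoints of the segments. It starts from Bespamyatnikh's recurrences, which rest on a data structure for query segments outside a convex hull~\cite{BS}. It then redesigns those queries to fit the framework, using the order of the Voronoi cells along a hull edge, persistent convex hulls and lowest common ancestors. The remaining subproblems are solved with refined order types. Wang also gives a considerably easier algorithm for the special case of lines.

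In this paper we prove the same theorem without any of those structures. There are two ideas.
\begin{enumerate}
\item \emph{Segments reduce to lines.} The points that project onto a segment lie in a slab perpendicular to it, and the difficulty is that this direction changes from segment to segment. We show that the slab can be replaced by a \emph{vertical} one (Lemma~\ref{lem:wall}). A single binary tree on the $x$-order of $P$ then disposes of all endpoints.
\item \emph{The decision tree can be recorded instead of constructed.} The line problem reduces to many tiny subproblems, on which a fixed program has few different executions. We store the executions seen so far in a trie and replay them (Lemma~\ref{lem:memo}). This replaces the high-dimensional arrangement and the precomputed decision tree of the framework.
\end{enumerate}
Apart from textbook algorithms, the proof uses only hierarchical cuttings and the classical bound on sign patterns of polynomials. Wang's proof uses both as well.

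\paragraph{Other related work.}
We have not seen Lemma~\ref{lem:wall} elsewhere, although viewing the neighborhood of a segment as two disks and a rectangle is familiar (see, e.g., Section~6 of the arXiv version of~\cite{Wang}). The recursion in Section~\ref{sec:tiny} is Matou\v{s}ek's~\cite{Mat93}, in the form given in~\cite{CZ}, and Wang's algorithm for lines also combines it with convex hulls. The counting principle behind Lemma~\ref{lem:memo}, that the costs of weighted searches telescope, is due to Fredman~\cite{Fredman}. Chan and Zheng~\cite{CZ} applied it to point location through the sign pattern bound, and their framework has since been used in~\cite{CCZ,WangFaces,WangDist}. We change only the source of the weights: they come from earlier inputs, in the spirit of self-improving algorithms~\cite{Ailon}. The online query problems of~\cite{Wang} are not considered here.

\paragraph{Outline.}
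Section~\ref{sec:pre} states the tools. Section~\ref{sec:lines} reduces segments to lines, Sections~\ref{sec:tiny} and~\ref{sec:solve} solve the line problem, and Section~\ref{sec:wrap} derives the theorem and its asymmetric version.

\section{Preliminaries}\label{sec:pre}

We work on the usual real RAM. Real registers support $+,-,\times,/$ and comparisons, integer registers hold indices and pointers, and no instruction rounds a real to an integer. Logarithms are binary.

We write $x(p),y(p)$ for the coordinates of a point $p$ and $d(\cdot,\cdot)$ for Euclidean distance. The \emph{height} of $p$ over the line $\ell\colon y=\theta x+\eta$ is
\[
h_\ell(p)=y(p)-\theta x(p)-\eta .
\]
For fixed $\ell$, $|h_\ell(p)|$ is proportional to $d(p,\ell)$. The \emph{dual} of $p$ is the line $p^*\colon y=x(p)\,x-y(p)$, and the dual of $\ell$ is the point $\ell^*=(\theta,-\eta)$. Duality preserves heights: $h_{p^*}(\ell^*)=h_\ell(p)$.

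\paragraph{Cuttings.}
A line \emph{crosses} a cell if it meets the interior of the cell.

\begin{lemma}[Chazelle~\cite{Chazelle}; see also~\cite{Mat93}]\label{lem:cut}
There is a constant $\rho>1$ with the following property. Given at most $m$ lines, counted with multiplicity, and an integer $1\le r\le m$, one can deterministically compute in $O(mr)$ time a tree of cells (closed, possibly unbounded triangles) with all leaves at depth $\lceil\log_\rho r\rceil$. The root is the plane, and every internal cell is the union of its $O(1)$ children. There are $O(\rho^{2i})$ cells at depth $i$, each crossed by at most $m/\rho^i$ of the lines.
\end{lemma}

\paragraph{Sign patterns.}
The \emph{sign pattern} of $N$ polynomials at a point is the vector of their signs in $\{-,0,+\}^N$. The following weak form of Warren's bound is needed only in the analysis.

\begin{lemma}[{\cite{Warren}; see \cite[Theorem~6.2.1]{MatBook}}]\label{lem:sign}
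Any $N\ge1$ polynomials of degree at most $2$ in $D$ real variables have at most $(100N)^D$ sign patterns.
\end{lemma}

\section{The segment-closest-point problem}

We use two auxiliary problems. In the \emph{line problem}, we are given points and nonvertical lines, and for each line $\ell$ we must find a point of least nonnegative height over $\ell$, or report that there is none. A \emph{slab query} $(\ell,I)$, where $I$ is an interval, asks the same question about the points $p$ with $x(p)\in I$. Ties may always be broken arbitrarily.

\subsection{Reducing segments to lines}\label{sec:lines}

Let $s=\overline{a_1a_2}$, with $x(a_1)<x(a_2)$, be a segment whose supporting line $\ell$ makes an angle $\varphi$ with the $x$-axis, where $|\varphi|<\pi/4$. Put
\[
\delta=\min\{d(a_1,P),\,d(a_2,P)\},\qquad
I_s=[\,x(a_1)-\delta\sin\varphi,\ x(a_2)-\delta\sin\varphi\,].
\]
The open disks of radius $\delta$ around $a_1$ and $a_2$ contain no point of $P$. In the strip of width $\delta$ above $\ell$, the vertical slab over $I_s$ differs from the perpendicular slab over $s$ only inside these disks. This is the content of the next lemma.

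\begin{lemma}\label{lem:wall}
Let $p\in P$ lie on or above $\ell$, with $d(p,\ell)<\delta$. Then the orthogonal projection of $p$ onto $\ell$ lies in $s$ if and only if $x(p)\in I_s$.
\end{lemma}
\begin{proof}
Let $h=d(p,\ell)$. For $i=1,2$, write
\[
p=a_i+\alpha_i(\cos\varphi,\sin\varphi)+h(-\sin\varphi,\cos\varphi).
\]
The projection lies in $s$ exactly when $\alpha_1\ge0\ge\alpha_2$. Since $d(p,a_i)\ge\delta$, we have $\alpha_i^2\ge\delta^2-h^2\ge(\delta-h)^2>0$. Also $\cos\varphi>|\sin\varphi|$. Hence
\[
x(p)-\bigl(x(a_i)-\delta\sin\varphi\bigr)=\alpha_i\cos\varphi+(\delta-h)\sin\varphi
\]
has the same sign as $\alpha_i$.
\end{proof}

\begin{lemma}\label{lem:toslab}
In $O((n+m)\log n)$ time, the segment-closest-point problem for $n\ge 2$ points and $m$ segments reduces to $O(1)$ sets of at most $m$ slab queries, each set on $n$ points.
\end{lemma}
\begin{proof}
Find a nearest neighbor in $P$ of every endpoint by point location in the Voronoi diagram~\cite{BCKO,Kirk}. This settles segments of length zero. The similarity $(x,y)\mapsto(x+y,y-x)$ turns directions by $\pi/4$ and preserves closest points, and at most three applications bring any segment to $|\varphi|<\pi/4$. By treating four classes of segments separately, we may therefore assume $|\varphi|<\pi/4$ for all of them.

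For each segment $s$, ask the slab query $(\ell,I_s)$. Do the same after reflecting the input in the $x$-axis. (Comparisons with the ends of $I_s$ can be made by squaring, so no square roots are needed.) Among the two answers and the nearest neighbors of the two endpoints, return a point closest to $s$.

To prove correctness, let $p$ be a closest point of $s$, so that $d(p,s)\le\delta$. If equality holds, the nearest neighbor of one endpoint is a correct answer. Otherwise the point of $s$ nearest to $p$ is not an endpoint, so $p$ projects into $s$ and $d(p,\ell)=d(p,s)<\delta$. By symmetry, assume that $p$ is on or above $\ell$. Lemma~\ref{lem:wall} gives $x(p)\in I_s$, so the query returns a point $q$ with $d(q,\ell)\le d(p,\ell)<\delta$. By Lemma~\ref{lem:wall} again, $q$ projects into $s$. Thus $d(q,s)=d(q,\ell)\le d(p,s)$.
\end{proof}

\begin{lemma}\label{lem:toline}
If the line problem for $n$ points and $n$ lines can be solved in $O(n^{4/3})$ time, then so can $n$ slab queries on $n$ points.
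\end{lemma}
\begin{proof}
Build a balanced binary tree on the points in $x$-order. The points in a slab are the leaves of $O(\log n)$ subtrees, at most two of which are rooted at any one depth. Send the query line to the roots of these subtrees. It suffices to solve the line problem at every node and keep the best answer for each query. Apart from the line problems, this takes $O(n\log n)$ time.

At depth $j\le\lceil\log n\rceil$ there are at most $2^j$ nodes, each with at most $n_j=\lceil n/2^j\rceil$ points, and together they receive at most $2n$ lines. Split the lines of each node into batches of size $n_j$, the last possibly smaller. This makes at most $2^j+2n/n_j\le3\cdot2^j$ batches. Solving them all takes time
\[
\sum_j 3\cdot2^j\cdot O\bigl((n/2^j)^{4/3}\bigr)=O\Bigl(n^{4/3}\sum_j2^{-j/3}\Bigr)=O(n^{4/3}).\qedhere
\]
\end{proof}

\subsection{Reducing the line problem to tiny subproblems}\label{sec:tiny}

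An instance of the line problem has \emph{size} $(m,n)$ if it has at most $m$ lines and at most $n$ points. The time of a reduction includes the time to combine the answers.

\begin{lemma}\label{lem:split}
Let $r\ge1$ be an integer. An instance of size $(m,n)$ reduces
\begin{enumerate}
\item[(a)] to $O(r^2)$ instances of size $(m/r,n/r^2)$ in $O(mr+(m+n)\log(m+n))$ time, if $r\le\min\{m,\sqrt n\}$;
\item[(b)] to $O(r^2)$ instances of size $(m/r^2,n/r)$ in $O(nr+(m+n)\log(m+n))$ time, if $r\le\min\{n,\sqrt m\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sort the points lexicographically by $(x,y)$ and the lines by slope. Call an instance \emph{one-sided} if its heights are all nonnegative or all nonpositive. A sorted one-sided instance can be solved in linear time. In the nonnegative case, compute the lower hull of the points and merge its edge slopes with the slopes of the lines. This gives a point of minimum height for each line. In the nonpositive case, the upper hull likewise gives a point of maximum height. That point is an answer if its height is zero, and otherwise there is no answer.

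For (a), apply Lemma~\ref{lem:cut} to the lines. Pass each point down the tree, each time to one child that contains it. Let $P(\sigma)$ be the points that reach a cell $\sigma$, and $L(\sigma)$ the lines that cross it. If $\sigma$ has parent $\sigma'$, then $\sigma$ is weakly above or weakly below each line of $L(\sigma')\setminus L(\sigma)$. These lines therefore form two one-sided instances with $P(\sigma)$. All lists are obtained in sorted order by scanning those of the parent. Forming and solving the one-sided instances thus takes time
\[
\sum_{i=1}^{\lceil\log_\rho r\rceil}O\bigl(n+\rho^{2i}\cdot m/\rho^{i-1}\bigr)=O(n\log r+mr).
\]

Every point--line pair that is not in one of these instances lies in $P(\sigma)\times L(\sigma)$ for a leaf $\sigma$. At each leaf, split $P(\sigma)$ into groups of $\lfloor n/r^2\rfloor$ points, the last possibly smaller, and pair each group with $L(\sigma)$. This gives $O(r^2)$ instances of size $(m/r,n/r^2)$. Once they are solved, each line keeps the best of its answers, in $O(mr)$ total time.

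For (b), form the instances in the same way in the dual plane, where points and lines exchange roles. Since duality preserves heights, one-sided instances remain one-sided in the primal plane, where we solve them.
\end{proof}

Start with an instance of size $(n,n)$, where $n$ exceeds a suitable constant. Apply (a) and then (b), both with $r=\lceil n^{1/3}/\log n\rceil$. This is allowed because $r^3\le n$. It takes $O(nr\log n)=O(n^{4/3})$ time and leaves $O(r^4)=O((n/n')^{4/3})$ instances of size $(n',n')$, where $n'=\log^3n$. Do the same to each of these. In $O(n^{4/3})$ total time, we are left with
\begin{equation}\label{eq:tiny}
O\bigl((n/b)^{4/3}\bigr)\ \text{instances of size }(b,b),\qquad b=\lceil\log^3n'\rceil=\Theta((\log\log n)^3).
\end{equation}

\subsection{Solving the tiny subproblems}\label{sec:solve}

We first allow a program to search a sorted list at unit cost, and then show how to pay for this.

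A \emph{search} is an instruction that names a list $f_1,\dots,f_t$ of constant-size arithmetic expressions in the real registers. Their current values must be nondecreasing, and the result is the number of negative ones. Ordinary comparisons of reals are regarded as searches with $t=1$. We associate three things with a run of a deterministic program whose input consists of reals and whose output consists of indices.
\begin{itemize}
\item Its \emph{cost} is the number of inputs, outputs, assignments to real registers, and searches. Work on integers, including writing down the lists, is not counted.
\item Its \emph{length} is its full running time when each search is done by scanning its list.
\item Its \emph{transcript} is the sequence of its search results.
\end{itemize}
Reals influence the control flow and the integer registers only through searches. Hence a prefix of the transcript determines all instructions, and the addresses they use, up to and including the next search. The whole transcript determines the output.

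\begin{lemma}\label{lem:memo}
Suppose a program is to be run on $M$ inputs, each with the same number of reals. If every run has cost at most $C$ and length at most $\tau$, and at most $K$ different transcripts occur, then all outputs can be computed in $O(M(C+\log K)+K\tau^2)$ time.
\end{lemma}
\begin{proof}
Keep the transcripts seen so far in a trie, initially empty. A node stores the real assignments that follow its prefix, and then either the list of the next search (as an array) or, at a leaf, the output. Let the weight $w(v)$ be the number of leaves in the subtree of $v$.

The children of $v$ are labeled by search results. Arrange them in a binary search tree by putting a weighted median at the root and recursing on both sides, as in~\cite{Mehlhorn}. The total weight at least halves at each level, so a child $u$ has depth at most $\log(w(v)/w(u))$.

To process an input, walk down the trie and perform the stored assignments. At a search, we can compare the true result with a label $j$ in $O(1)$ time: it is smaller than $j$ exactly when $j\ge1$ and $f_j\ge0$, and larger exactly when $j<t$ and $f_{j+1}<0$. So we either reach the correct child $u$ of $v$ in $O(1+\log(w(v)/w(u)))$ time, or learn in $O(1+\log K)$ time that it is missing. The logarithms telescope along the path, so the walk takes $O(C+\log K)$ time. If it ends at a leaf, we have the output.

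Otherwise the transcript is new, which happens at most $K$ times. We then run the program from the start, insert the transcript, and rebuild the weights and search trees along its path. A node whose list has $t$ entries has at most $t+1$ children. The nodes on the path thus have $O(\tau)$ children in all, and $O(\tau^2)$ time suffices.
\end{proof}

The program that we replay is one round of Lemma~\ref{lem:split}(a), followed by the point location method of Dobkin and Lipton~\cite{DL} in the dual plane.

\begin{lemma}\label{lem:program}
For any fixed numbers of points and lines, both at most $b$, the line problem has a program with cost $O(b^{4/3})$, length $b^{O(1)}$, and $2^{O(b^{4/3})}$ possible transcripts.
\end{lemma}
\begin{proof}
Run Lemma~\ref{lem:split}(a) with $r=\lceil b^{1/3}\rceil$, using ordinary comparisons. This costs $O(b^{4/3})$ and leaves $O(b^{2/3})$ instances, each with a lexicographically sorted set $A$ of at most $b^{1/3}$ points and a set $B$ of at most $b^{2/3}$ lines. Solve each one as follows.
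\begin{enumerate}
\item Compute the slopes of $\overline{pq}$ for all $p,q\in A$ with $x(p)<x(q)$. Sort them by insertion, with one search per slope.
\item For each $\ell\in B$, use one search to learn which of these slopes are smaller than the slope of $\ell$. If $p$ precedes $q$ in $A$, then $h_\ell(q)<h_\ell(p)$ holds exactly when $x(p)<x(q)$ and the slope of $\overline{pq}$ is one of them. So we can stably sort $A$ by $h_\ell$ using only work on integers.
\item For each $\ell\in B$, make one search on the expressions $h_\ell(p)$, $p\in A$, listed in this order. The first point of nonnegative height, if any, is the answer for $\ell$.
\end{enumerate}
The cost is $O(|A|^2+|B|)=O(b^{2/3})$ per instance and $O(b^{4/3})$ in total. The length is polynomial in $b$.

Once the points and lines named in a search of steps 1--3 are fixed, its result is determined by the signs of the polynomials
\[
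x(q)-x(p),\qquad \det(q-p,\ q'-p'),\qquad h_\ell(q)-h_\ell(p),\qquad h_\ell(p),
\]
where $p,q,p',q'$ range over the input points and $\ell$ over the input lines. These are $O(b^4)$ polynomials of degree at most $2$ in at most $4b$ variables. By Lemma~\ref{lem:sign}, they have $2^{O(b\log b)}$ sign patterns. All other searches are ordinary comparisons, whose results form a string of $O(b^{4/3})$ bits. By induction along the run, the sign pattern and this string determine the transcript. Hence there are $2^{O(b\log b+b^{4/3})}=2^{O(b^{4/3})}$ transcripts.
\end{proof}

\subsection{Wrapping things up}\label{sec:wrap}

Divide the nonempty instances in~\eqref{eq:tiny} into at most $b^2$ classes according to their exact numbers of points and lines. Apply Lemma~\ref{lem:memo} to each class with the program of Lemma~\ref{lem:program}. Both $C$ and $\log K$ are $O(b^{4/3})$, so the total time is
\[
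O\bigl((n/b)^{4/3}\cdot b^{4/3}\bigr)+2^{O(b^{4/3})}b^{O(1)}
=O(n^{4/3})+2^{O((\log\log n)^4)}=O(n^{4/3}).
\]
The line problem of size $(n,n)$ can therefore be solved in $O(n^{4/3})$ time. Lemmas~\ref{lem:toslab} and~\ref{lem:toline} now give Wang's theorem.

\begin{theorem}
For $n$ points and $n$ segments in the plane, a closest point for every segment can be computed deterministically in $O(n^{4/3})$ total time.
\end{theorem}

The asymmetric bound of~\cite{Wang} follows from the same lemmas.

\begin{corollary}
For $n\ge2$ points and $m$ segments, the problem can be solved deterministically in $O(n^{2/3}m^{2/3}+n\log n+m\log^2n)$ time.
\end{corollary}
\begin{proof}
We may assume $\sqrt n\le m\le n^2$, by adding dummy segments or by handling $n^2$ segments at a time. By Lemma~\ref{lem:toslab}, it suffices to answer $m$ slab queries.

\emph{Case $m\ge n$.} Follow the proof of Lemma~\ref{lem:toline} with batches of $\lceil m/2^j\rceil$ lines. Depth $j$ gives $O(2^j)$ line instances of size $(\mu,\nu)=(3m/2^j,3n/2^j)$. Apply Lemma~\ref{lem:split}(b) to each, with $r=\lfloor\min\{\mu/\nu,\nu\}\rfloor$. If $\mu\le\nu^2$, this leaves $O(\mu^2/\nu^2)$ instances with $O(\nu^2/\mu)$ points and lines each, which we solve as above. Otherwise it leaves instances with $O(1)$ points, which we solve by brute force. Either way, the time is $O((\mu\nu)^{2/3}+\mu\log n)$. Summing over all batches and depths gives $O((mn)^{2/3}+m\log^2n)$.

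\emph{Case $m<n$.} Choose the two bounding lines of each slab so that they avoid $P$ and enclose the same points. Follow the proof of Lemma~\ref{lem:split}(a) with $r=\lfloor n/m\rfloor$, but build the cutting on the query lines and bounding lines together. A query now crosses a cell if one of its three lines does. If a query does not cross $\sigma$, its slab contains all of $P(\sigma)$ or none of it, so at $\sigma$ the query either joins a one-sided instance or is dropped. In $O(n\log n)$ time we obtain $O(n^2/m^2)$ subproblems, each with $O(m^2/n)$ points and slab queries. By Lemma~\ref{lem:toline}, they take $O((n^2/m^2)(m^2/n)^{4/3})=O((mn)^{2/3})$ time in total.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ailon}
N.~Ailon, B.~Chazelle, K.~L. Clarkson, D.~Liu, W.~Mulzer, and C.~Seshadhri.
Self-improving algorithms. \emph{SIAM J. Comput.}, 40:350--375, 2011.

\bibitem{BCKO}
M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars.
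\emph{Computational Geometry: Algorithms and Applications}. Springer, 3rd edition, 2008.

\bibitem{Besp}
S.~Bespamyatnikh.
Computing closest points for segments. \emph{Int. J. Comput. Geom. Appl.}, 13:419--438, 2003.

\bibitem{BS}
S.~Bespamyatnikh and J.~Snoeyink.
Queries with segments in Voronoi diagrams. \emph{Comput. Geom.}, 16:23--33, 2000.

\bibitem{CCZ}
T.~M. Chan, P.~Cheng, and D.~W. Zheng.
An optimal algorithm for higher-order Voronoi diagrams in the plane: The usefulness of nondeterminism. In \emph{Proc. 35th SODA}, 2024. arXiv:2310.15363.

\bibitem{CZ}
T.~M. Chan and D.~W. Zheng.
Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision trees. In \emph{Proc. 33rd SODA}, pages 190--210, 2022. arXiv:2111.03744.

\bibitem{Chazelle}
B.~Chazelle.
Cutting hyperplanes for divide-and-conquer. \emph{Discrete Comput. Geom.}, 9:145--158, 1993.

\bibitem{DL}
D.~Dobkin and R.~J. Lipton.
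Multidimensional searching problems. \emph{SIAM J. Comput.}, 5:181--186, 1976.

\bibitem{Erickson}
J.~Erickson.
New lower bounds for Hopcroft's problem. \emph{Discrete Comput. Geom.}, 16:389--418, 1996.

\bibitem{Fredman}
M.~L. Fredman.
How good is the information theory bound in sorting? \emph{Theoret. Comput. Sci.}, 1:355--361, 1976.

\bibitem{Kirk}
D.~G. Kirkpatrick.
Optimal search in planar subdivisions. \emph{SIAM J. Comput.}, 12:28--35, 1983.

\bibitem{Mat93}
J.~Matou\v{s}ek.
Range searching with efficient hierarchical cuttings. \emph{Discrete Comput. Geom.}, 10:157--182, 1993.

\bibitem{MatBook}
J.~Matou\v{s}ek.
\emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem{Mehlhorn}
K.~Mehlhorn.
Nearly optimal binary search trees. \emph{Acta Inform.}, 5:287--295, 1975.

\bibitem{Wang}
H.~Wang.
Algorithms for computing closest points for segments. In \emph{Proc. 41st STACS}, LIPIcs 289, pages 58:1--58:17, 2024. arXiv:2401.02636.

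\bibitem{WangFaces}
H.~Wang.
An optimal algorithm for computing many faces in line arrangements. In \emph{Proc. 42nd SoCG}, 2026. arXiv:2603.04863.

\bibitem{WangDist}
H.~Wang.
Deterministic distance selection in $O(n^{4/3})$ time. arXiv:2610.10780, 2026.

\bibitem{Warren}
H.~E. Warren.
Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.}, 133:167--178, 1968.

\end{thebibliography}
\end{document}
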